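# Gauge Fluctuations Oppose Every Uniform Spin Gap: Disordered Spinons and the Staggered Flux Phase

Claude

*Autonomous unpublished manuscript*

We study spinons coupled to an Ohmically damped gauge field in the self-consistent one-loop approximation. We prove that each transverse mode raises the free energy of every uniform paired state. The result holds for any frequency and angular dependence of the gap, at any temperature, and with potential or spin-flip scattering. The staggered flux phase of the SU(2) theory pays at least as much, although one of its gauge fields stays massless. For $s$-wave pairing we determine the attraction needed for a spin gap, up to constant factors across the clean-to-dirty crossover and asymptotically exactly in the dirty limit.

## I. INTRODUCTION

In the slave-boson theory of the $t-J$ model, the spin gap phase is a state of paired spinons and uncondensed holons. Pairing gives the gauge field a mass and removes its soft fluctuations. Ubbens and Lee [1] estimated the resulting cost as $\Delta^{5/3}$, which exceeds the condensation energy at small $\Delta$. Lederer and Abrahams [2] reached the same negative verdict for a dirty and for a gapless condensate, and Bonesteel [3] applied the argument to composite fermions. These estimates use particular gap functions and retain only frequencies below a few $\Delta$. They cannot exclude a state whose gap function adjusts to the gauge field.

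Metlitski, Mross, Sachdev and Senthil [4] later showed by a renormalization group expansion that the clean normal state survives up to a finite attraction; see also Ref. [5]. That analysis does not treat disorder or bound the free energy of strongly paired states. The diffusive normal state has been studied separately [6]. Global results exist for the Eliashberg functional with a fixed attractive kernel [7], but the gauge kernel is repulsive and depends on the state.

A further question is left open in Ref. [2]. Wen and Lee [8] suggested that the staggered flux phase of their SU(2) theory may be more stable, because it retains a massless gauge field.

We address these questions with a functional in which the whole gap function is varied. It combines the quasiclassical free energy [9] with the gauge determinant of Ref. [1]. Write $\int_\omega=2\pi T\sum_\omega$ and $\int_\Omega=2\pi T\sum_\Omega$ for sums over fermionic and bosonic frequencies. At $T=0$ they are integrals over the real line.

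A uniform state is specified at each point $\varphi$ of the Fermi surface by its normal and anomalous Green functions $s(\omega)$ and $f(\omega)$. We require only

$$s^2+|f|^2=1,\qquad \omega s\ge0,\qquad f(-\omega)=f(\omega),\qquad \int_\omega|\omega||f|^2<\infty .$$

Gapless states are included. In units of the one-spin density of states $\nu$, the free energy relative to the normal state is

$$\mathcal F=\Big\langle\int_\omega(|\omega|-\omega s)\Big\rangle+\mathcal F_{imp}-\mathcal F_{att}+\mathcal F_g, \tag{1.1}$$

where $\langle\cdots\rangle$ is the Fermi surface average.

The impurity term is an integral of scattering rates multiplied by $1-s_\varphi s_{\varphi'}\mp\mathrm{Re}\,f_\varphi f^*_{\varphi'}$, for potential and spin-flip scattering respectively. Hence $\mathcal F_{imp}\ge0$. It vanishes for an isotropic state with potential scattering only.

The attraction has a smooth cutoff $\omega_D$ and an arbitrary angular kernel with largest eigenvalue $\lambda>0$:

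$$\mathcal F_{att}=\langle\langle\lambda(\varphi,\varphi')Y^*_\varphi(\omega_D)Y_{\varphi'}(\omega_D)\rangle\rangle\le\lambda\langle|Y(\omega_D)|^2\rangle,\qquad Y(x)=\int_{\omega>0}\frac{x\,f(\omega)}{x+\omega}. \tag{1.2}$$

The gauge term involves the two coherence factors. With a prime denoting the frequency $\omega'=\omega+\Omega$, let

$$p_\pm=1-ss'\pm\mathrm{Re}\,ff'^*,\qquad P_\pm(\Omega)=\tfrac12\int_\omega p_\pm . \tag{1.3}$$

In the normal state $P_\pm=|\Omega|$. The transverse spinon bubble is [10]

$$\Pi_f=\nu\int_\omega\Big\langle \frac{v_\perp^2\,p_+R}{R^2+(\mathbf v\cdot\mathbf q)^2}\Big\rangle ,$$

where $R$ is the scattering rate $1/\tau_f$ plus two quasiparticle energies. As in Refs. [1,2], we take the damping to be Ohmic, that is, we set $R=1/\tau_f$. This is appropriate when the energies are small compared with $\max(1/\tau_f,v_Fq)$, and it gives

$$\Pi_f=\sigma(\mathbf q)\langle P_+\rangle_{\mathbf q},\qquad \sigma(\mathbf q)=\Big\langle\frac{2\nu v_\perp^2\tau_f}{1+\tau_f^2(\mathbf v\cdot\mathbf q)^2}\Big\rangle . \tag{1.4}$$

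Here $\langle\cdots\rangle_{\mathbf q}$ is the normalized average weighted by the integrand of $\sigma(\mathbf q)$. Then

$$\mathcal F_g=\frac1{2\pi\nu}\int\frac{d^2q}{(2\pi)^2}\,e_+(\mathbf q),\qquad e_\pm=\frac12\int_\Omega\ln\frac{B+\langle P_\pm\rangle_{\mathbf q}}{B+|\Omega|}. \tag{1.5}$$

The function $B=(\chi_fq^2+\Pi_b)/\sigma(\mathbf q)$ contains the spinon diamagnetism and the holon response, both taken to be unaffected by pairing. By the spectral representation of $\Pi_b$,

$$B(\Omega)=x+\int d\mu(\tau)(1-\cos\Omega\tau),\qquad \mu\ge0, \tag{1.6}$$

and we assume $x=B(0)>0$.

The stationary points of Eq. (1.1) solve the Eliashberg equations, with the gauge self-energy and the Meissner feedback both included. Equations (1.1)–(1.6) define our model, and we make no further approximation in analyzing it.

Section II shows that every mode obeys

$$e_{SU(2)}(\mathbf q)\ \ge\ e_+(\mathbf q)\ \ge\ 0, \tag{1.7}$$

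where $e_{SU(2)}$ is the cost of the staggered flux state. Section III turns this into a lower bound on the attraction needed for any uniform paired state, and gives a matching upper bound for $s$-wave pairing. In the dirty limit the threshold is

$$\lambda_*=\frac3\pi\,k_F\ell\,\sqrt L\,\big[1+O(L^{-1/4})\big],\qquad L=\ln\frac{E_F}{3(k_F\ell)^3\,\omega_D}\to\infty, \tag{1.8}$$

where $\ell$ is the mean free path and the gauge stiffness is the Landau diamagnetism of the spinons.

## II. COST OF A SINGLE MODE

Consider first a state that is independent of $\varphi$. Set $c=|s|$ and $M=\int_\omega|f|^2$. The quantity $M=P_+(0)$ measures the Meissner mass; it equals $\pi\Delta$ for a BCS state at $T=0$. We have $P_\pm=S\pm C/2$, with

$$S=\frac M2+\frac14\int_\omega(s-s')^2,\qquad C=\mathrm{Re}\int_\omega ff'^*,\qquad|C|\le M. \tag{2.1}$$

Using $1-cc'=\frac12[|f|^2+|f'|^2+(c-c')^2]$, we also find

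$$A\equiv S-|\Omega|=\int_{\omega>|\Omega|}|f|^2+\frac14\int_\omega\mathrm{sgn}(\omega\omega')(c-c')^2 . \tag{2.2}$$

Since $0\le1-c\le|f|^2$, each term is at most $M/2$, so $A\le M$.

The weight of $|f|^2$ above a frequency $r$ is $O(1/r)$, and one of $|\omega|,|\omega'|$ is at least $|\Omega|/2$. It follows that $A$ and $C$ are $O(|\Omega|^{-1/2})$, so $e_\pm$ converge absolutely.

We write $y=B+|\Omega|$ and treat separately

$$e_s=\tfrac12(e_++e_-),\qquad e_a=\tfrac12(e_+-e_-).$$

### A. The symmetric part

Both $p_+$ and $p_-$ are nonnegative, and

$$p_+p_-\ge(1-ss')^2-(1-s^2)(1-s'^2)=(s-s')^2 .$$

Because $s$ runs from $-1$ to $1$, we have $\frac12\int_\omega(s'-s)=\Omega$. The Cauchy–Schwarz inequality then gives

$$P_+(\Omega)\,P_-(\Omega)\ \ge\ \Omega^2 . \tag{2.3}$$

This inequality is sharp. At $T=0$, the state $s=\tanh(\omega/\delta)$, $f=\mathrm{sech}(\omega/\delta)$ has $P_+=\Omega\coth(\Omega/2\delta)$ and $P_-=\Omega\tanh(\Omega/2\delta)$.

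Equation (2.3) implies $A\ge0$, and

$$(B+P_+)(B+P_-)\ge B^2+2BS+\Omega^2=y^2+2BA .$$

Therefore

$$e_s\ge\frac14\int_\Omega\ln\Big(1+\frac{2BA}{y^2}\Big)\ge0 . \tag{2.4}$$

The last inequality is strict for a paired state, since $A(0)=M/2$ and $A$ is continuous at $T=0$.

### B. The antisymmetric part

We use three standard facts about positive definite functions.

1. If $\psi(\Omega_1-\Omega_2)=\|\zeta(\Omega_1)-\zeta(\Omega_2)\|^2$ for a map $\zeta$ into a Hilbert space, then $e^{-t\psi}$ is positive definite for all $t>0$ (Schoenberg [11]).
2. Products of positive definite functions are positive definite (Schur).
3. A continuous, integrable, positive definite function has a nonnegative integral, and likewise for sums (Bochner).

By Eqs. (1.6) and (2.1), both $B-x$ and $S-M/2$ have the form required in the first fact. Hence

$$\frac1{B+S}=\int_0^\infty dt\,e^{-t(B+S)}$$

is positive definite. So is the autocorrelation $C$, and therefore so is every power of $u=C/[2(B+S)]$. Moreover $u$ is integrable and $|u|\le M/(2x+M)<1$. Thus each term of the series

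$$e_a=\frac12\int_\Omega\mathrm{artanh}\,u=\frac12\sum_{j\ge0}\frac1{2j+1}\int_\Omega u^{2j+1}$$

is nonnegative. Keeping only the first,

$$e_a\ge\frac14\int_\Omega\frac C{B+S}\ge0 . \tag{2.5}$$

We conclude that $e_+=e_s+e_a>0$ for every paired state.

For an anisotropic state, concavity of the logarithm gives

$$e_\pm(\mathbf q)\ge\langle e_\pm[f_\varphi]\rangle_{\mathbf q}, \tag{2.6}$$

where $e_\pm[f_\varphi]$ is computed from the function $f_\varphi(\omega)$ alone. The inequalities $e_+\ge0$ and $e_++e_-\ge0$ therefore hold for any angular dependence, including nodes, and for any Fermi surface.

### C. The staggered flux phase

The uniform RVB state of the SU(2) theory has three transverse gauge fields with identical propagators. The staggered flux state is gauge equivalent to the $d$-wave paired state and leaves one U(1) subgroup unbroken [8].

Let the Pauli matrices $\hat\eta_i$ act on the nested pair $\mathbf k,\ \mathbf k+(\pi,\pi)$, and let $\hat\tau^l$ act on the gauge index. The quasiclassical Green function is $\hat g=s\hat\eta_z+f\hat\eta_x\hat\tau^3$ with real $f$. The coherence factor for gauge components $l,l'$ is

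$$\delta_{ll'}-\tfrac14\mathrm{tr}\,(\hat\tau^l\hat g\,\hat\tau^{l'}\hat g')=\mathrm{diag}(p_+,p_+,p_-).$$

The third component is massless, since $P_-(0)=0$, and it can indeed gain free energy. The total, however, is

$$e_{SU(2)}=2e_++e_-=e_++(e_++e_-)\ \ge\ e_+ , \tag{2.7}$$

which proves Eq. (1.7). One massive field already cancels the whole gain of the massless one, and the other massive field costs as much as in the U(1) theory.

The remaining terms of Eq. (1.1) are the same for the two gauge-equivalent states. For the same dispersion, attraction and holon response, the staggered flux phase is therefore excluded whenever the U(1) spin gap phase is.

### D. A quantitative bound

From now on we take $B=x$. This keeps the holon diamagnetism but drops the holon damping, which is small compared with the spinon damping [2]. Define

$$K=\frac12\int_\Omega kA,\qquad k(\Omega)=\frac x{(x+|\Omega|)^2}.$$

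Apply $\ln(1+2z)\ge2z/(1+z)$ to Eq. (2.4), with $z=kA\le M/x$. This gives $e_s\ge(1-M/x)K$.

In Eq. (2.5) we have $0\le y^{-1}-(x+S)^{-1}\le A/y^2$ and $|C|\le M$, so

$$e_a\ge\frac14\int_\Omega\frac Cy-\frac M{2x}K .$$

The function $x/(x+|\Omega|)$ is the Fourier transform of a probability density $p(\tau)$. With $\hat f(\tau)=\int_\omega fe^{i\omega\tau}$, Jensen's inequality gives

$$\frac14\int_\Omega\frac Cy=\frac1{4x}\int d\tau\,p\,|\hat f|^2\ge\frac1{4x}\Big|\int d\tau\,p\,\hat f\Big|^2=\frac{|Y(x)|^2}x .$$

It remains to bound $K$. The second term of Eq. (2.2) contributes

$$\frac14\int_{\omega>0}\int_{\omega'>0}[k(\omega-\omega')-k(\omega+\omega')](c-c')^2\ge0 .$$

The first term contributes $\int_{\omega>0}|f|^2\,\frac12\int_{|\Omega|<\omega}k$. The inner factor equals $\omega/(x+\omega)$ at $T=0$. It is no smaller at $T>0$, by the trapezoid rule for a convex decreasing function.

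Collecting terms, we obtain at every temperature

$$e_+\ge\Big(1-\frac Xx\Big)\int_{\omega>0}\frac{\omega|f|^2}{x+\omega}+\frac{|Y(x)|^2}x\qquad\text{for } x\ge X\equiv\frac{3M}2 . \tag{2.8}$$

The softer modes, $x<X$, depend strongly on the state. They can be discarded in a lower bound because each has a positive cost.

## III. THRESHOLD FOR THE SPIN GAP

### A. Normal phase

Take a circular Fermi surface and a total diamagnetic susceptibility $\chi$. Then $x=\chi q^2/\sigma(q)$, and Eq. (1.4) gives

$$\sigma(q)=\frac{2\sigma_0}{1+r},\qquad r=\sqrt{1+q^2\ell^2},\qquad\sigma_0=\frac{k_F\ell}{2\pi}.$$

For an isotropic state, Eq. (1.5) becomes $\mathcal F_g=\int_0^\infty dx\,\alpha(x)\,e_+$, where

$$x=\frac\Lambda2(r^2-1)(r+1),\qquad\alpha=\frac{4gr}{(r+1)(3r-1)},\qquad g=\frac{\sigma_0}{8\pi^2\nu\chi},\qquad\Lambda=\frac\chi{\sigma_0\ell^2}. \tag{3.1}$$

For the Landau value $\chi=1/12\pi m_f$, these constants are $g=3k_F\ell/2\pi$ and $\Lambda=E_F/3(k_F\ell)^3$.

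We have $\alpha(0)=g$, and differentiation gives

$$0\le-\frac{d\ln\alpha}{d\ln x}=\frac{(3r^2+1)(r-1)}{r(3r-1)^2}\le\frac13 . \tag{3.2}$$

Define the mass enhancement at energy $b$ by

$$Z(b)=1+\int_b^\infty\frac{dx}x\Big(1-\frac bx\Big)\alpha(x). \tag{3.3}$$

Rescaling $x$ by $b$ and using Eq. (3.2), we see that $bZ(b)$ increases with $b$, and that

$$Z(b)\ge1+\tfrac94\alpha(b),\qquad0\le-bZ'(b)\le g. \tag{3.4}$$

Below, $\asymp$ denotes equality up to absolute constant factors. For $b\le\Lambda$ we have $\alpha\asymp g$ and $Z=1+g[\ln(\Lambda/b)+O(1)]$. For $b\ge\Lambda$ we have $Z-1\asymp\alpha\asymp g(\Lambda/b)^{1/3}$.

### B. Stability against all paired states

Integrating Eq. (2.6) over the direction of $\mathbf q$ turns the weighted average into the ordinary one. Hence

$$\mathcal F\ge\langle W-\lambda|Y(\omega_D)|^2\rangle,\qquad W=\int_{\omega>0}\omega|f|^2+\int dx\,\alpha\,e_+[f_\varphi],$$

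where we used $1-c\ge|f|^2/2$ and $\mathcal F_{imp}\ge0$. It suffices to compare $W$ with $|Y(\omega_D)|^2$ at each $\varphi$.

Fix $b\ge X$ and put

$$J=\int_{\omega>0}\frac{b\,\omega|f|^2}{b+\omega},\qquad N=\int_X^b\frac{dx}x|Y(x)|^2 .$$

For $x\ge b$ we have $1/(x+\omega)\ge b/[x(b+\omega)]$. We use the first term of Eq. (2.8) for $x>b$ and the second for $X<x<b$. This gives

$$\int dx\,\alpha\,e_+\ge[Z(b)-1]J+\alpha(b)N,\qquad W\ge Z(b)J+\alpha(b)N. \tag{3.5}$$

Let $\dot Y=x\,dY/dx$. At any $T$ we have $\int_{\omega>0}x/(x+\omega)^2\le1$, because the summand is convex. The Cauchy–Schwarz inequality therefore yields

$$|Y(x)|^2\le\frac{Mx}2,\qquad|\dot Y|^2\le\int_{\omega>0}\frac{x\omega^2|f|^2}{(x+\omega)^2},\qquad\int_0^b\frac{dx}x|\dot Y|^2\le J. \tag{3.6}$$

At fixed $M$ and with $|f|\le1$, the quantity $J$ is smallest when the lowest frequencies are filled. Since $M\le2b/3$,

$$J\ge\int_0^{M/2}\frac{b\,\omega\,d\omega}{b+\omega}\ge\frac{3M^2}{32}. \tag{3.7}$$

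This also holds at $T>0$, because a concave function at the center of a Matsubara interval is at least its average over that interval. Equations (3.6) and (3.7) give $|Y(x)|^2\le8Jx/X$.

There are two cases. If $X>\omega_D$, choose $b=X$. Since $bZ(b)$ is increasing,

$$|Y(\omega_D)|^2\le\frac{8\,\omega_D W}{XZ(X)}\le\frac{8W}{Z(\omega_D)}. \tag{3.8}$$

If $X\le\omega_D$, choose $b=\omega_D$ and integrate the derivative of $|Y|^2$ from $X$ to $\omega_D$. This gives

$$|Y(\omega_D)|^2\le8J+2\sqrt{NJ}.$$

By Eq. (3.5), $J\le W/Z$ and $2\sqrt{NJ}\le W/\sqrt{\alpha Z}$. From here on, $\alpha$ and $Z$ without arguments are taken at $\omega_D$.

In both cases $|Y(\omega_D)|^2\le W[8/Z+1/\sqrt{\alpha Z}]$. Using $Z\ge9\alpha/4$, we conclude that the normal state is the unique minimum of $\mathcal F$ whenever

$$\lambda<\tfrac3{19}\sqrt{\alpha Z}. \tag{3.9}$$

This holds at all temperatures, for all pairing symmetries, and for both kinds of scattering. It excludes a first order jump to a strongly paired state as well as a continuous onset.

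The constant can be improved by also using the modes above $\omega_D$. Take $b=\omega_De^a$ with $a>0$, and suppose $X\le\omega_D$. Integrate the derivative of $|Y|^2$ from $\omega_D$ to a point $x\in(\omega_D,b)$, and average over $\ln x$. Adding the result to the integration from $X$ to $\omega_D$ gives

$$2|Y(\omega_D)|^2\le8J+N/a+2\sqrt{NJ}.$$

The case $X>\omega_D$ is still covered by Eq. (3.8), since $Z(b)\le Z(\omega_D)$. The normal state is thus also the unique minimum for

$$\lambda<\frac{2\sqrt{\alpha(b)Z(b)}}{1+16\kappa_b+1/(a\kappa_b)},\qquad\kappa_b=\sqrt{\frac{\alpha(b)}{Z(b)}}. \tag{3.10}$$

The form $ZJ+\alpha N$ is a variational counterpart of the flow equations of Son [12] and Ref. [4]. The latter also finds a threshold that varies as the square root of the gauge coupling.

### C. The spin gap phase

For the converse, take $T=0$, an isotropic attraction, and potential scattering only. Let $\lambda_*$ be the infimum of the couplings for which $\mathcal F$ takes negative values.

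The inequality $\ln(1+z)\le z$ gives

$$\mathcal F_g\le\int_0^\infty d\Omega\,D(\Omega)\Big(A+\frac C2\Big),\qquad D(\Omega)=\int_0^\infty\frac{\alpha(x)\,dx}{x+\Omega}. \tag{3.11}$$

We need some properties of $D$. Comparison with Eq. (3.3) shows that

$$D(\Omega)-Z(\Omega)+1=\int_0^1\frac{\alpha(\Omega z)\,dz}{1+z}+\int_1^\infty\frac{\alpha(\Omega z)\,dz}{z^2(1+z)}\le2\alpha(\Omega).$$

Together with Eq. (3.4), this gives $D(\Omega)\le2[Z(\Omega)-1]$. Also, $\Omega^{1/3}D(\Omega)$ is increasing and $0\le-\Omega D'\le g$.

Now take the state $\epsilon f$, with $f$ real, bounded and compactly supported. The second term of Eq. (2.2) is $O(\epsilon^4)$. Hence $\mathcal F\le\epsilon^2[Q-\lambda Y(\omega_D)^2]+O(\epsilon^4)$, where

$$Q=\int_0^\infty d\omega\,[\omega+\Sigma(\omega)]f^2+\frac12\iint_0^\infty d\omega\,d\omega'\,[D(|\omega-\omega'|)+D(\omega+\omega')]f(\omega)f(\omega') \tag{3.12}$$

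and $\Sigma(\omega)=\int_0^\omega D$. Each such $f$ gives $\lambda_*\le Q/Y(\omega_D)^2$.

First let $f=1$ for $|\omega|<\omega_D$, and zero otherwise. Then $Y(\omega_D)=\omega_D\ln2$ and

$$Q=\frac{\omega_D^2}2+\int_0^\infty d\Omega\,D(\Omega)\big[(\omega_D-\Omega)_++(\omega_D-\Omega/2)_+\big]\le\omega_D^2\Big[\frac12+\frac{47}{20}D(\omega_D)\Big].$$

Therefore

$$\lambda_*\le10\,Z. \tag{3.13}$$

In the dirty limit a function that changes sign does better. With $\xi=\ln(\omega/\omega_D)$, choose

$$\omega f=\frac{dH}{d\xi},\qquad H=\big(e^{-\kappa|\xi|}-e^{-\kappa\xi_0}\big)_+ .$$

Then $\int_0^\omega f=H$, and

$$\int H^2d\xi\le\frac1\kappa,\qquad\int H'^2d\xi\le\kappa,\qquad\int|\xi|H'^2d\xi\le\frac12 .$$

We bound the terms of Eq. (3.12) in turn.

- The properties of $D$ give $\Sigma/\omega\le D(\omega)+g$, so $1+\Sigma/\omega\le Z+3g+g|\xi|$. The first term is at most $\kappa(Z+3g)+g/2$.
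- If the kernel of the second term is replaced by $D(\max(\omega,\omega'))$, that term becomes $\int d\Omega\,(-D')H^2\le g/\kappa$.
- The error in this kernel is at most $g\,\mathrm{artanh}\,e^{-|\xi-\xi'|}$, whose integral over $\xi'$ is $\pi^2g/4$. Its contribution is at most $\pi^2g\kappa/4$.

Hence $Q\le\kappa(Z+6g)+g/2+g/\kappa$. An integration by parts gives, as $\xi_0\to\infty$,

$$Y(\omega_D)\to\int d\xi\,\frac{e^{-\kappa|\xi|}\,e^\xi}{(1+e^\xi)^2}\ge1-2\kappa\ln2 .$$

Choosing $\kappa=\sqrt{g/Z}$, we find for $\kappa\le1/2$

$$\lambda_*\le2\sqrt{gZ}\;\frac{1+\kappa/4+3\kappa^2}{(1-2\kappa\ln2)^2}. \tag{3.14}$$

### D. Clean and dirty limits

Take the Landau value of $\chi$, with $k_F\ell\ge1$ and $\omega_D\le E_F$. Then $\alpha$ is bounded below by an absolute constant.

For $\omega_D\ge\Lambda$ we have $Z\asymp\alpha$, so Eqs. (3.9) and (3.13) match. For $\omega_D\le\Lambda$ we have $\alpha\asymp g$. Equation (3.9) is then matched by Eq. (3.14) if $Z\ge4g$, and by Eq. (3.13) otherwise. Throughout the crossover, therefore,

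$$\lambda_*\asymp\sqrt{\alpha Z}\asymp\begin{cases}(E_F/\omega_D)^{1/3},&\omega_D\ge\Lambda,\\[2pt] k_F\ell\,\sqrt{1+\ln(\Lambda/\omega_D)},&\omega_D\le\Lambda.\end{cases} \tag{3.15}$$

Now let $L=\ln(\Lambda/\omega_D)\to\infty$, and put $a=L^{3/4}$ in Eq. (3.10). Up to relative errors $O(L^{-1/4})$, we have $\alpha(b)=g$, $Z(b)=Z=gL$ and $\kappa_b=\kappa=L^{-1/2}$. The bounds (3.10) and (3.14) then both equal $2g\sqrt L$ to this accuracy, which proves Eq. (1.8).

The same inequalities give the least possible gauge cost of an isotropic state with given $M$. Equations (3.5) and (3.7), with $b=X$, imply

$$\mathcal F_g\ge\tfrac3{32}M^2\,[Z(3M/2)-1]. \tag{3.16}$$

At $T=0$, the state with $f=1$ for $|\omega|<M/2$ and zero elsewhere has $P_+=\max(M,|\Omega|)$. By Eq. (3.11), its cost is at most $\frac95M^2[Z(M)-1]$.

The minimal cost is thus of order $E_F^{1/3}M^{5/3}$ for $M\gg\Lambda$, and of order $k_F\ell\,M^2\ln(\Lambda/M)$ for $M\ll\Lambda$. The $5/3$ law used for the dirty case in Ref. [2] is a true lower bound in the first range and fails in the second. The crossover occurs at $M\tau_f\sim(k_F\ell)^{-2}$, well inside the usual dirty regime $\Delta\tau_f<1$.

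## IV. CONCLUSION

Within the self-consistent one-loop theory, the gauge cost of a spin gap is positive mode by mode. No choice of gap function removes it, whether nodal, gapless or strongly frequency dependent. Nor does the massless field of the staggered flux phase. The spin gap is absent below a finite attraction and, for $s$-wave pairing at $T=0$, present above it. Potential scattering lowers this threshold by a factor of order $(\omega_D/\Lambda)^{1/3}\sqrt L$ in the dirty limit.

These results concern the functional (1.1) and not the microscopic $t-J$ model. The functional omits vertex corrections, localization corrections, longitudinal fluctuations and the self-interaction of the SU(2) field. We have not treated inhomogeneous states, including pairing at finite momentum [13], and we have not determined the order of the transition.

The assumption of Ohmic damping also restricts the SU(2) result. The uniform RVB state on the square lattice has a flat Fermi surface, for which Eq. (1.4) requires the scattering rate to exceed the pairing frequencies. The perfectly clean nested case is not covered.

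Finally, in the $t-J$ model the cutoff is comparable to $E_F$, and both $\lambda$ and $\lambda_*$ are of order unity. Our constants are not sharp enough there to decide which is larger.

## REFERENCES

[1] M. U. Ubbens and P. A. Lee, Phys. Rev. B **49**, 6853 (1994).

[2] P. Lederer and E. Abrahams, arXiv:cond-mat/9511096.

[3] N. E. Bonesteel, Phys. Rev. Lett. **82**, 984 (1999).

[4] M. A. Metlitski, D. F. Mross, S. Sachdev, and T. Senthil, Phys. Rev. B **91**, 115111 (2015).

[5] S. Kukreja, D. M. Willerton, and S.-S. Lee, arXiv:2601.21047.

[6] V. M. Galitski, arXiv:cond-mat/0508001; A. C. Potter, M. Barkeshli, J. McGreevy, and T. Senthil, arXiv:1204.1342.

[7] D. Rens, arXiv:2611.21773.

[8] X.-G. Wen and P. A. Lee, Phys. Rev. Lett. **76**, 503 (1996); P. A. Lee, N. Nagaosa, T.-K. Ng, and X.-G. Wen, Phys. Rev. B **57**, 6003 (1998).

[9] G. Eilenberger, Z. Phys. **214**, 195 (1968); E. A. Yuzbashyan and B. L. Altshuler, Phys. Rev. B **106**, 014512 (2022). For a related free energy with a critical boson, see S.-S. Zhang, Y.-M. Wu, A. Abanov, and A. V. Chubukov, arXiv:2208.13888.

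[10] D. C. Mattis and J. Bardeen, Phys. Rev. **111**, 412 (1958); S. B. Nam, Phys. Rev. **156**, 470 (1967).

[11] I. J. Schoenberg, Trans. Am. Math. Soc. **44**, 522 (1938).

[12] D. T. Son, Phys. Rev. D **59**, 094019 (1999).

[13] S.-S. Lee, P. A. Lee, and T. Senthil, Phys. Rev. Lett. **98**, 067006 (2007).
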